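\documentclass[aps,10pt,nofootinbib]{revtex4}
\usepackage{amssymb,amsfonts,amsmath,bm}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{{\Large Scale invariance and polynomial constants of motion of arbitrary degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massive particle in a self-similar spacetime has a constant of motion that is linear in the momentum and in the proper time $\tau$. We study all quantities that are conserved on the constraint surface and polynomial in the momentum, with any degree and any smooth dependence on $\tau$, in dimension $D\geq 3$. For a massive particle, free or coupled to a scale-invariant field strength, we prove that each of them is a unique polynomial in the homothetic constant with $\tau$-independent constants as coefficients. For a free particle the coefficients are Killing tensors. When the field strength and the scalar potential have general weights $\alpha$ and $\beta$, all the constants are polynomial in $\tau$ unless $\mu(\alpha-2)+\nu(\beta-2)=0$ for nonnegative integers $(\mu,\nu)\neq(0,0)$. Every such resonance is realized in some signature, and four resonance lines are realized in 4D Minkowski spacetime. We also reduce all the constants of a basic resonant family to Killing tensors, and we give the sharp bound on the number of constants of each degree.
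\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

A symmetry shared by the metric and the external fields gives a test particle a constant of motion. Killing vectors give constants linear in the momentum, and Killing tensors give constants of higher degree. External forces turn the Killing equation into a hierarchy of equations for tensors of several ranks~\cite{vanHolten,IKI,Cariglia,MO}.

Self-similarity, which is common in gravitational collapse and cosmology~\cite{CarrColey}, fits into this scheme if the constants may depend on the world-line parameter $\tau$. Igata~\cite{Igata} considered a spacetime with a homothetic vector $\xi^a$, a field strength $\bm F$ of weight $\alpha$, and a potential $V$ of weight $\beta$, and required conservation only on the constraint surface. He classified the constants that are linear in the momentum with leading coefficient $f(\tau)\xi^a$. For a particle of mass $m$ and velocity $u^a$, the principal one is, up to normalization,
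\begin{align}
\label{eq:S}
S=\tau+\frac{u\cdot\xi+\varphi}{m^2},
\qquad \xi^aF_{ab}=-\nabla_b\varphi .
\end{align}
His list also contains constants that are quadratic or exponential in $\tau$.

Dimakis, Terzis, and Christodoulakis~\cite{DTC} attached a nonlocal charge to any conformal Killing vector and made it local by a choice of gauge. Mitsopoulos and Tsamparlis, extending work of Katzin and Levine on geodesics~\cite{KL}, treated time-dependent constants of any degree without a constraint~\cite{MT1} and of degree two at fixed energy~\cite{MT2}, in both cases with no gauge field. They obtained a polynomial type and an exponential type, each subject to tensor equations that have to be solved in the background at hand. These results leave open which $\tau$-dependent constants a self-similar background admits beyond the ansatz of Ref.~\cite{Igata}.

In this paper we remove the restrictions on the degree and on the leading coefficient. Our main result is that $S$ is the only source of $\tau$ dependence for a massive particle: the algebra $\mathcal C$ of all polynomial constants is the polynomial ring $\mathcal K[S]$ over the algebra $\mathcal K$ of $\tau$-independent ones (Theorem~\ref{thm:S}). The key step is to exclude exponential dependence on $\tau$. We do so for all weights outside an explicit resonance set (Theorem~\ref{thm:nonres}), and we show that this set cannot be reduced if all signatures are allowed (Theorem~\ref{thm:res}). We also describe all the constants in the main exponential family of Ref.~\cite{Igata} (Theorem~\ref{thm:22}).

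Several of our tools are known. We use the prolongation theory of conformal Killing equations~\cite{BCEG,Eastwood}, the rank of a prolonged system as an obstruction to integrals (cf.\ Refs.~\cite{KM,KS}), and the slice formula for nilpotent derivations~\cite{Freudenburg}. For homogeneous polynomial vector fields, scaling is a standard way to restrict the cofactors of Darboux polynomials (see, e.g., Ref.~\cite{MP}). Our backgrounds are only smooth, and for general weights the scaling is not a symmetry of the equations of motion.

Section~\ref{sec:2} sets up the hierarchy for arbitrary degree and proves that its solution space is finite dimensional. Section~\ref{sec:3} treats self-similar backgrounds case by case, and Sect.~\ref{sec:4} collects the conclusions and their limits. A count in flat space is given in Appendix~\ref{sec:A}.

We use the same symbol $c_r$ for a symmetric tensor of rank $r$ and for the polynomial $c_{a_1\cdots a_r}u^{a_1}\cdots u^{a_r}$, and we write $u^2=g_{ab}u^au^b$. The background fields are smooth and real, while constants of motion may be complex. The order of a field at a point is the lowest degree present in its Taylor series there.

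\section{Formulation}
\label{sec:2}

Let $(M,g_{ab})$ be connected, of dimension $D\geq3$ and of any signature. Self-similarity is not needed in this section. We take the particle Lagrangian $u^2/(2N)+A_au^a-NV$ with $\bm F=\mathrm d\bm A$ and, as in Ref.~\cite{Igata}, the gauge $N=1$. The constraint and the generator of the motion are
\begin{align}
H=\frac12u^2+V\approx0,\qquad
X=u^a\nabla_a+\left(F^a{}_bu^b-\nabla^aV\right)\frac{\partial}{\partial u^a},
\end{align}
where $\nabla_a$ acts on the tensor coefficients of a polynomial. Note that $XH=0$. We write $\approx$ for equality of polynomials in $u^a$ modulo multiples of $H$. Since $H$ is irreducible for $D\geq3$, in indefinite signature this is the same as equality on the constraint surface.

Let $\mathcal C_n$ be the space of polynomials $C(x,u;\tau)$ of degree at most $n$ in $u^a$, taken modulo $H$, such that
\begin{align}
\label{eq:cons}
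(\partial_\tau+X)\,C\approx0 .
\end{align}
The coefficients are arbitrary smooth functions of $x\in M$ and of $\tau$ in an open interval containing $0$. The union $\mathcal C$ of the $\mathcal C_n$ is an algebra on which $\partial_\tau$ acts as a derivation, and $\mathcal K$ is the kernel of $\partial_\tau$.

By $u^2\approx-2V$, each class has a unique representative $c_0+\cdots+c_n$ with trace-free $c_r$. For a trace-free tensor we have the decomposition
\begin{align}
u^a\nabla_ac_r=\delta_+c_r+u^2\,\delta_-c_r,\qquad
\delta_-c_r=\frac{1}{D+2r-2}\nabla^a\frac{\partial c_r}{\partial u^a},
\end{align}
where $\delta_\pm c_r$ are trace free. The equation $\delta_+c_r=0$ is the conformal Killing equation. The operators
\begin{align}
\mathcal F=F^a{}_bu^b\frac{\partial}{\partial u^a},\qquad
\mathcal V=-\nabla^aV\frac{\partial}{\partial u^a}-2V\delta_-
\end{align}
also preserve trace-free tensors. Hence Eq.~\eqref{eq:cons} is equivalent to
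\begin{align}
\label{eq:hier}
\delta_+c_{r-1}+(\partial_\tau+\mathcal F)\,c_r+\mathcal V\,c_{r+1}=0,\qquad r=0,\ldots,n+1,
\end{align}
with $c_r=0$ unless $0\leq r\leq n$. For $n=1$ this is the hierarchy of Ref.~\cite{Igata}.

At a point $(x_0,\tau_0)$, in an orthonormal frame, the derivative terms of Eq.~\eqref{eq:hier} are those of the flat model
\begin{align}
\label{eq:flat}
\left(\partial_\tau+u^a\frac{\partial}{\partial x^a}\right)C=0 \mod (u^2+2v),\qquad v=V(x_0).
\end{align}
Appendix~\ref{sec:A} shows that, for every $v$, the polynomial solutions of this model have degree at most $2n$ in $(x,\tau)$ and form a space of dimension
\begin{align}
\label{eq:dn}
d_n=\frac{(D+n-2)!\,(D+n-1)!\,(D+2n-1)(D+2n)(D+2n+1)}{n!\,(n+1)!\,(D-1)!\,(D+1)!}.
\end{align}
For $D=4$, for example, $d_1=21$ and $d_2=168$.

We differentiate Eq.~\eqref{eq:hier} $2n$ times with respect to $(x,\tau)$ and regard the result as a linear system for the derivatives of order $2n+1$. The kernel of its matrix consists of the solutions of Eq.~\eqref{eq:flat} that are homogeneous of degree $2n+1$, so it is zero at every point. The matrix thus has a smooth left inverse, and the derivatives up to order $2n$ obey a closed linear ordinary differential equation along any curve. If they vanish at one point, then $C\approx0$ everywhere.

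Next we filter $\mathcal C_n$ by the order at $(x_0,\tau_0)$. The lowest Taylor term of a solution solves Eq.~\eqref{eq:flat}. Each quotient of the filtration therefore embeds in the flat solutions of the corresponding degree, and $\dim\mathcal C_n\leq d_n$. Finally, $\partial_\tau$ is a linear map of this finite-dimensional space, so every $C$ satisfies an ordinary differential equation in $\tau$ with constant coefficients. Its initial data are $\partial_\tau^jC|_{\tau=0}\approx(-X)^jC|_{\tau=0}$. We have proved the following.

\begin{theorem}
\label{thm:fin}
In any background, $\dim\mathcal C_n\leq d_n$, with equality in flat space when $\bm F=0$ and $V$ is constant. A nonzero $C\in\mathcal C_n$ has order at most $2n$ at every point. It is determined by its value at $\tau=0$ and is a finite sum of terms $\tau^ke^{\lambda\tau}c(x,u)$, where $\lambda$ runs over eigenvalues of $\partial_\tau$ on $\mathcal C_n$.
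\end{theorem}
We call these eigenvalues frequencies.

We also need the slice formula~\cite{Freudenburg}. Let $\partial$ be a derivation of a commutative complex algebra, and suppose that $\partial B=Q$, $\partial Q=0$, and $\partial^{k+1}C=0$. Then
\begin{align}
\label{eq:slice}
Q^kC=\sum_{j=0}^kK_jB^j,\qquad
K_j=\frac1{j!}\sum_{l=0}^{k-j}\frac{(-B)^l}{l!}\,Q^{k-j-l}\,\partial^{j+l}C,\qquad \partial K_j=0 .
\end{align}
Indeed, the terms with $j+l=h$ in the first sum add up to $Q^{k-h}(B-B)^h\partial^hC/h!$, so only $h=0$ survives. The sum for $\partial K_j$ telescopes to a multiple of $\partial^{k+1}C$.

\section{Polynomial constants of motion in self-similar backgrounds}
\label{sec:3}

From now on the background satisfies
\begin{align}
\label{eq:ss}
\pounds_\xi g_{ab}=2g_{ab},\qquad \pounds_\xi\bm F=\alpha\bm F,\qquad \pounds_\xi V=\beta V
\end{align}
with real constants $\alpha$ and $\beta$. We call it \textit{resonant} if there are integers $\mu,\nu\geq0$, not both zero, with
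\begin{align}
\label{eq:res}
\mu\,(\alpha-2)+\nu\,(\beta-2)=0 .
\end{align}
Here only $\mu=0$ is allowed if $\bm F$ vanishes identically, and only $\nu=0$ if $V$ does. When both fields are present, resonance means that $\alpha=2$, or $\beta=2$, or $(\alpha-2)/(\beta-2)$ is a negative rational number. We consider in turn (A) nonresonant weights, (B) the massive particle with $\alpha=0$, (C) resonant weights, and (D) a family with $\alpha=\beta=2$.

\subsection{Nonresonant weights}
\label{sec:3A}

We show that a nonzero frequency forces Eq.~\eqref{eq:res}. Suppose that $e^{\lambda\tau}c(x,u)$ is a nonzero element of $\mathcal C_n$ with $\lambda\neq0$. For real parameters $a$ and $b$ we define
\begin{align}
(\mathcal L_{a,b}\,c)_r=\delta_+c_{r-1}+(\lambda+a\mathcal F)\,c_r+b\,\mathcal V\,c_{r+1},\qquad r=0,\ldots,n+1 .
\end{align}
Then $\mathcal L_{a,b}\,c=0$ is the hierarchy at frequency $\lambda$ for the background $(g,a\bm F,bV)$, and our solution has $a=b=1$. Fix $x_0\in M$ and put $R=3n+1$. For any field $c=(c_0,\ldots,c_n)$, the Taylor coefficients of $\mathcal L_{a,b}\,c$ at $x_0$ up to degree $R-1$ depend linearly on those of $c$ up to degree $R$. Let $T(a,b)$ be the matrix of this map. Its entries are affine in $a$ and $b$.

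First, $T(0,0)$ is injective. Let $w=(w_0,\ldots,w_n)$ be a field for which $\mathcal L_{0,0}\,w$ has order at least $R$ at $x_0$. The components of $\mathcal L_{0,0}\,w$ are $\lambda w_r+\delta_+w_{r-1}$, and $\delta_+$ lowers the order by at most one. Since $\lambda\neq0$, induction on $r$ shows that $w_r$ has order at least $R-r$. The order $j$ of $w$ is therefore at least $2n+1$. If $j\leq R$, the terms of degree $j-1$ in $\mathcal L_{0,0}\,w$ vanish. This says that the degree-$j$ part of each $w_r$ is a conformal Killing tensor of flat space. Such tensors have degree at most $2r\leq2n$ (Appendix~\ref{sec:A}), a contradiction. Thus $j>R$, as required.

It follows that some maximal minor of $T(a,b)$ is a polynomial
\begin{align}
\Delta(a,b)=\sum_{\mu,\nu\geq0}\Delta_{\mu\nu}\,a^\mu b^\nu,\qquad \Delta_{00}\neq0 .
\end{align}
It is independent of $a$ if $\bm F=0$, and of $b$ if $V=0$.

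Second, $T(a,b)$ has a kernel along a curve. Let $\phi_t$ be the local flow of $\xi^a$. For small $t$, the pullback $\phi_t^*c$ solves the hierarchy near $x_0$, at the same frequency, for the background $(e^{2t}g,e^{\alpha t}\bm F,e^{\beta t}V)$. Dividing all three fields by $e^{2t}$ leaves $X$ and the trace-free condition unchanged and only rescales $H$. Hence
\begin{align}
\mathcal L_{a,b}\,\phi_t^*c=0,\qquad a=e^{(\alpha-2)t},\quad b=e^{(\beta-2)t}.
\end{align}
By Theorem~\ref{thm:fin}, $c$ has order at most $2n$ at $\phi_t(x_0)$. The Taylor coefficients of $\phi_t^*c$ at $x_0$ thus form a nonzero vector in the kernel of $T(a,b)$. Consequently
\begin{align}
\sum_{\mu,\nu\geq0}\Delta_{\mu\nu}\,e^{[\mu(\alpha-2)+\nu(\beta-2)]t}=0
\end{align}
for all small $t$. Exponentials with distinct exponents are linearly independent, so $\Delta_{00}$ must be canceled by terms with $(\mu,\nu)\neq(0,0)$ and exponent zero. This is Eq.~\eqref{eq:res}.

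Without resonance, $\partial_\tau$ is therefore nilpotent on every $\mathcal C_n$. If some constant depends on $\tau$, it or one of its $\tau$ derivatives has degree exactly one in $\tau$ and can serve as $B$ in Eq.~\eqref{eq:slice}. We arrive at the following.

\begin{theorem}
\label{thm:nonres}
In a nonresonant self-similar background, every $C\in\mathcal C_n$ is a polynomial in $\tau$ of degree $k<d_n$. Either $\mathcal C=\mathcal K$, or there is one constant $B$, with $0\neq Q=\partial_\tau B\in\mathcal K$, such that $Q^kC\in\mathcal K[B]$ for every constant $C$ of degree $k$ in $\tau$.
\end{theorem}

Let us compare this with the exponential constants of Ref.~\cite{Igata}. In its Case~(B) with $\beta(\beta+2)V\neq0$, the potential is proportional to $\xi\cdot\xi$, so $\beta=2$. In its Case~(C), $\bm F$ is proportional to $\mathrm d\bm\xi$, so $\alpha=2$. Both are resonant. A further exponential constant is listed there for nonresonant weights, under the conditions $\mathrm d\bm\xi=0$ and $\xi\cdot\xi=0$. This subcase is empty, because $\mathrm d\bm\xi=0$ gives $\nabla_a\xi_b=g_{ab}$ and hence $\mathrm d(\xi\cdot\xi)=2\bm\xi$.

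\subsection{$\alpha=0$ and $V=m^2/2$}
\label{sec:3B}

Let $V=m^2/2>0$, so that $\beta=0$, and let $\pounds_\xi\bm F=0$, which includes $\bm F=0$. The 1-form $\xi^aF_{ab}$ is then closed. We assume that it has a potential $\varphi$ as in Eq.~\eqref{eq:S}, which holds if $M$ is simply connected or $\bm F=0$. Since $X(u\cdot\xi+\varphi)=u^2\approx-m^2$, the quantity $S$ belongs to $\mathcal C_1$, and $\partial_\tau S=1$.

This background is nonresonant. By Theorem~\ref{thm:nonres}, any $C\in\mathcal C_n$ has a finite degree $k$ in $\tau$, and Eq.~\eqref{eq:slice} applies with $B=S$ and $Q=1$. The coefficient $K_j$ has degree at most $n+k-j$ in $u^a$, and its defining sum is the Taylor series of $\partial_\tau^jC/j!$ evaluated at $\tau-S$. The expansion is unique, because applying $\partial_\tau^h$ to a relation $\sum_{j\leq h}K_jS^j\approx0$ gives $K_h\approx0$.

For $\bm F=0$ we can identify $\mathcal K$. The operator $X$ reverses parity in $u^a$ while $H$ is even, so the even and odd parts of $K\in\mathcal K$ are separately conserved. Inserting factors $-u^2/m^2\approx1$ makes each part homogeneous without raising its degree. Its image under $X$ is then a homogeneous polynomial divisible by $u^2+m^2$, and so vanishes. Each part is therefore a Killing tensor. This gives our main result.

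\begin{theorem}
\label{thm:S}
Let $\pounds_\xi g_{ab}=2g_{ab}$, $V=m^2/2>0$, and $\xi^aF_{ab}=-\nabla_b\varphi$. Then $\mathcal C=\mathcal K[S]$. More precisely, every $C\in\mathcal C_n$ has a unique expansion
\begin{align}
\label{eq:main}
C\approx\sum_{j=0}^kK_jS^j,\qquad
K_j=\frac1{j!}\,\partial_\tau^jC\,\Big|_{\tau=-(u\cdot\xi+\varphi)/m^2},
\end{align}
where $k<d_n$ and $K_j$ is a $\tau$-independent constant of degree at most $n+k-j$. If $\bm F=0$, each $K_j$ is the sum of two Killing tensors of rank at most $n+k-j$.
\end{theorem}

In particular, if the only Killing tensors are multiples of powers of the metric, the polynomials in $S$ are the only polynomial constants of free massive motion. In the other direction, Eq.~\eqref{eq:main} turns every $\tau$-dependent constant of a free particle into Killing tensors. For $\mathrm d\bm\xi=0$ and $\varphi=0$, the second constant of Ref.~\cite{Igata} decomposes as
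\begin{align}
\tau\,u\cdot\xi-\frac{\xi\cdot\xi}{2}+\frac{m^2\tau^2}{2}
\approx\frac{m^2}{2}S^2-\frac1{2m^2}\left[\xi_a\xi_b-(\xi\cdot\xi)\,g_{ab}\right]u^au^b .
\end{align}
For $\bm F=0$ and $\nabla_a\nabla_bf=0$, the constant $f-\tau u^a\nabla_af$ yields the Killing tensor $\xi_{(a}\nabla_{b)}f-fg_{ab}$, which is the known construction from a homothety and a gradient Killing vector~\cite{Koutras,REB}. Time has also been eliminated between particular integrals in other systems (see, e.g., Ref.~\cite{KuSn}).

The homothety is needed to exclude exponentials even for geodesics. In de Sitter spacetime of unit radius an embedding coordinate obeys $\ddot f=m^2f$, so $e^{-m\tau}(\dot f+mf)$ is conserved on the mass shell.

Theorem~\ref{thm:S} extends to every potential $V>0$ of weight $\beta\neq-2$ if we change the gauge, in the spirit of Ref.~\cite{DTC}. For $N=1/(2V)$ the system is a particle of unit mass in the metric $2Vg_{ab}$, whose homothetic vector is $2\xi^a/(\beta+2)$. If $\pounds_\xi\bm F=0$, the theorem applies to these data, with $\tau$ the proper time of $2Vg_{ab}$.

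\subsection{Resonant weights}
\label{sec:3C}

We now construct an exponential constant for each resonant pair $(\alpha,\beta)$. All the examples are flat. In each we restrict to a connected open region on which the fields are smooth and $V>0$.

For the lines $\alpha=2$ and $\beta=2$ we use Minkowski coordinates $(t,x,y,z)$ and the ordinary dilatation. The cyclotron motion and the oscillator give
\begin{align}
\alpha=2:&\quad \bm F=\mathrm dx\wedge\mathrm dy,\quad V=z^\beta,\quad C=e^{i\tau}(\dot x+i\dot y),\\
\beta=2:&\quad \bm F=x^{\alpha-2}\,\mathrm dx\wedge\mathrm dy,\quad V=z^2/2,\quad C=e^{-i\tau}(\dot z+iz).
\end{align}

Two more lines appear in Minkowski spacetime when the homothety contains a boost. Take
\begin{align}
\mathrm ds^2=2\,\mathrm dy\,\mathrm dz+\mathrm dx_1^2+\mathrm dx_2^2,\qquad
\xi=(1+k)\,y\partial_y+(1-k)\,z\partial_z+x_1\partial_1+x_2\partial_2,\qquad
\bm F=\mathrm dy\wedge\mathrm dx_1
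\end{align}
with any real $k$. Then $\alpha=2+k$, and the equations of motion are
\begin{align}
\ddot z=\dot x_1-\partial_yV,\qquad \ddot x_1=-\dot y-\partial_1V,\qquad
\ddot y=-\partial_zV,\qquad \ddot x_2=-\partial_2V .
\end{align}
The potential $V=z^2/2$ has $\beta=2-2k$, which is the resonance $(\mu,\nu)=(2,1)$. Differentiation shows that
\begin{align}
C=e^{-\tau}\left(z+\dot z+\dot x_1-\dot y\right)
\end{align}
is conserved. The potential $V=zx_2$ has $\beta=2-k$, which is the resonance $(1,1)$, and it admits
\begin{align}
C=e^{-\lambda\tau}\left(\lambda^5z+\lambda^4\dot z+\lambda^3\dot x_1-\lambda^2\dot y+\lambda x_2+\dot x_2\right),\qquad \lambda^6=-1 .
\end{align}
For $k\neq0$ neither weight equals $2$, so Ref.~\cite{Igata} has no exponential constant at these weights.

For general $\mu,\nu\geq1$ we use coordinates $y_r,z_r$, with $r$ taken modulo $\mu+\nu$, and set
\begin{align}
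&\mathrm ds^2=2\sum_{r=1}^{\mu+\nu}\mathrm dy_r\,\mathrm dz_r,\qquad
\xi=\sum_{r=1}^{\mu+\nu}\left[(1+k_r)\,y_r\partial_{y_r}+(1-k_r)\,z_r\partial_{z_r}\right],\\
&\bm F=\sum_{r=1}^{\mu}\mathrm dz_{r+1}\wedge\mathrm dy_r,\qquad
V=-\sum_{r=\mu+1}^{\mu+\nu}z_{r+1}\,y_r .
\end{align}
The term labeled $r$ in $\bm F$ or $V$ has weight $2+k_r-k_{r+1}$. Thus Eq.~\eqref{eq:ss} holds if $k_r-k_{r+1}=\alpha-2$ for $r\leq\mu$ and $k_r-k_{r+1}=\beta-2$ for $r>\mu$. These cyclic conditions can be solved exactly when Eq.~\eqref{eq:res} holds. The equations of motion include $\ddot y_{r+1}=\dot y_r$ for $r\leq\mu$ and $\ddot y_{r+1}=y_r$ for $r>\mu$. The bracket in
\begin{align}
C=e^{-\tau}\Bigg[\sum_{r=1}^{\mu+\nu}\dot y_r+\sum_{r=\mu+1}^{\mu+\nu}y_r\Bigg]
\end{align}
is therefore equal to its own derivative, and $C$ is conserved. Together with Theorem~\ref{thm:nonres}, this proves the following.

\begin{theorem}
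\label{thm:res}
A self-similar background with $\bm F\neq0$, $V>0$, weights $(\alpha,\beta)$, and a nonzero frequency exists in some dimension $D\geq3$ and some signature if and only if the weights are resonant. The constant can be taken linear in the momentum. For $(\mu,\nu)=(1,0)$, $(0,1)$, $(1,1)$, and $(2,1)$, the spacetime can be taken to be a region of 4D Minkowski spacetime.
\end{theorem}

\subsection{A family with $\alpha=\beta=2$}
\label{sec:3D}

Every self-similar spacetime carries the fields
\begin{align}
\label{eq:family}
\bm A=-\frac s2\,\bm\xi,\qquad V=-\frac{s^2}{8}\,\xi\cdot\xi,
\end{align}
where $s\neq0$ is real.\footnote{If $\mathrm d\bm\xi=0$, an imaginary $s$ also gives real $\bm F$ and $V$. The proof covers this case as well, because the passage from $u$ to $p$ is only a change of variables in a ring of complex polynomials.} This family comprises Case~(C) of Ref.~\cite{Igata} with non-null $\xi^a$ and the exponential part of Case~(B) with $\bm F=0$. In terms of the canonical momentum $p_a=u_a-s\xi_a/2$,
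\begin{align}
H=\frac12p^2+\frac s2\,\xi\cdot p,\qquad X=G+\frac s2L .
\end{align}
Here $G$ generates the geodesic flow of $g_{ab}$, and $L$ acts as $\pounds_\xi$ on the contravariant coefficients of a polynomial in $p_a$. With $E=p_a\,\partial/\partial p_a$ we have
\begin{align}
Gp^2=0,\quad G(\xi\cdot p)=p^2,\quad Lp^2=-2p^2,\quad L(\xi\cdot p)=0,\quad
[L,G]=-2G,\quad [E,G]=G,\quad [E,L]=0 .
\end{align}
In particular, $L$ preserves the finite-dimensional space of Killing tensors of each rank. Any finite sum $K$ of Killing tensors thus gives the constant $e^{-s\tau L/2}K$. The choice $K=p^2$ gives $e^{s\tau}p^2\approx-s\,e^{s\tau}\xi\cdot p$, which is proportional to the constant of Ref.~\cite{Igata}. We show that these account for all constants.

The operator $Y=L+2E$ commutes with $X$, preserves the degree, and satisfies $YH=2H$, so it acts on $\mathcal C_n$. So does $X\approx-\partial_\tau$, and hence so does
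\begin{align}
Z=X-\frac s2Y=G-sE .
\end{align}
By Theorem~\ref{thm:fin}, a nonzero polynomial $P(Z)$ annihilates $\mathcal C_n$. Take $C\in\mathcal C_n$ and put $c=C|_{\tau=0}$, so that $P(Z)c\approx0$.

For $p^2\neq0$ let $\sigma=\xi\cdot p/p^2$, and for any polynomial $w$ define $\widehat w(x,p)=w(x,-s\sigma p)$. Substitution gives $\widehat H=0$. If $w$ is homogeneous of degree $r$, then $\widehat w=(-s\sigma)^rw$, and $G\sigma=1$ gives $\widehat{Zw}=-s\sigma G\,\widehat w$. By linearity this holds for all $w$. Along a non-null geodesic, with $\sigma$ as affine parameter, we therefore find
\begin{align}
P\!\left(-s\sigma\frac{\mathrm d}{\mathrm d\sigma}\right)\widehat c=0 .
\end{align}
On either side of $\sigma=0$, the solutions of this Euler equation are combinations of terms $|\sigma|^\gamma(\ln|\sigma|)^l$. A solution that is smooth through $\sigma=0$ is thus a polynomial, and it contains $\sigma^j$ only if $P(-sj)=0$. Its degree is bounded by an integer $k\geq0$ that depends only on $P$. Hence the homogeneous polynomial $f=(p^2)^n\,\widehat c$ satisfies $G^{k+1}f=0$ on every non-null geodesic that reaches $\sigma=0$.

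Since $D\geq3$, at each $x$ there is a non-null covector that annihilates $\xi^a$. The geodesics starting from all nearby covectors reach $\sigma=0$. The polynomial $G^{k+1}f$ then vanishes on an open set of momenta at $x$, and so vanishes identically. Equation~\eqref{eq:slice}, with $\partial=G$, $B=\xi\cdot p$, and $Q=p^2$, yields
\begin{align}
(p^2)^kf=\sum_{j=0}^kK_j\,(\xi\cdot p)^j
\end{align}
with Killing tensors $K_j$. The constraint reads $-s\,\xi\cdot p\approx p^2$, and it implies $f\approx(p^2)^nc$. Therefore $(p^2)^{n+k}c\approx K$, where $K=\sum_jK_j(-p^2/s)^j$ is a sum of Killing tensors. The constants $(e^{s\tau}p^2)^{n+k}C$ and $e^{-s\tau L/2}K$ agree at $\tau=0$, and by Theorem~\ref{thm:fin} they coincide. We conclude as follows.

\begin{theorem}
\label{thm:22}
In the background~\eqref{eq:family}, for every $C\in\mathcal C$ there are an integer $l\geq0$ and a finite sum $K(x,p)$ of Killing tensors of $g_{ab}$ such that
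\begin{align}
\left(e^{s\tau}p^2\right)^lC\approx\exp\left(-\frac{s\tau}{2}\pounds_\xi\right)K .
\end{align}
Conversely, the right-hand side is a constant of motion for every such $K$.
\end{theorem}

For example, the cosmology $\mathrm ds^2=-\mathrm dt^2+t^{2h}\mathrm d\bm x^2$ has $\xi=t\partial_t+(1-h)x^i\partial_i$. Its translations give the constants $e^{(1-h)s\tau/2}p_i$, whose frequency is incommensurate with $s$ when $h$ is irrational.

\section{Summary}
\label{sec:4}

We have studied constants of motion in self-similar backgrounds with no ansatz beyond polynomial dependence on the momentum. For a massive particle with a scale-invariant field strength, the homothetic constant of Ref.~\cite{Igata} freely generates all of them over the $\tau$-independent ones. For general weights, exponential dependence on $\tau$ requires the resonance~\eqref{eq:res}, and every resonance occurs. In the family~\eqref{eq:family}, all the constants are obtained from Killing tensors transported by the homothety, up to powers of $e^{s\tau}p^2$.

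Some questions remain. The resonance condition is necessary in every signature, but we have realized only four of its lines in Lorentzian signature, and we do not know whether the others occur there. The bound $d_n$ on the number of constants is sharp, whereas we do not claim this for the bound $k<d_n$ on their degree in $\tau$. For resonant backgrounds outside the family~\eqref{eq:family}, our description of the full algebra is limited to Theorem~\ref{thm:fin}.

\appendix

\section{Counting solutions in flat space}
\label{sec:A}

We use the following result of Branson, \v Cap, Eastwood, and Gover~\cite{BCEG}; for $k=1$ see also Ref.~\cite{Eastwood}. On flat space of dimension $d\geq3$, the trace-free symmetric tensors of rank $r$ with $\delta_+^kc_r=0$, where $k\geq1$, are polynomials of degree at most $2(r+k-1)$. They form a space with the dimension of the irreducible representation of $\mathfrak{so}(d+2)$ whose Young diagram has row lengths $(r+k-1,r)$. We count complex polynomials, so the signature is irrelevant.

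Suppose first that $v\neq0$ in Eq.~\eqref{eq:flat}. We make $C$ homogeneous of degree $n$ by introducing a velocity $u^\tau$ for the coordinate $\tau$. The equation becomes
\begin{align}
\left(u^\tau\partial_\tau+u^a\frac{\partial}{\partial x^a}\right)C=0\mod\left(u^2+2v\,(u^\tau)^2\right).
\end{align}
This is the conformal Killing equation of rank $n$ for the flat metric $g+2v\,\mathrm d\tau^2$ in dimension $D+1$. Its solutions have degree at most $2n$. They are counted by the representation $(n,n)$ of $\mathfrak{so}(D+3)$, whose dimension is given by Eq.~\eqref{eq:dn}~\cite{Eastwood}.

For $v=0$, the model reads $\partial_\tau c_r+\delta_+c_{r-1}=0$ for $r=0,\ldots,n+1$. The equations with $r\leq n$ give
\begin{align}
c_r(\tau)=\sum_{l=0}^r\frac{(-\tau)^l}{l!}\,\delta_+^l\,c_{r-l}(0).
\end{align}
The last equation is then equivalent to $\delta_+^{\,n+1-r}c_r(0)=0$ for $r=0,\ldots,n$. The solutions again have degree at most $2n$ in $(x,\tau)$, and they are counted by the sum of the representations $(n,r)$ of $\mathfrak{so}(D+2)$ over $0\leq r\leq n$. By the branching rule for orthogonal algebras~\cite{FH}, this sum is the restriction of the representation $(n,n)$ of $\mathfrak{so}(D+3)$. The dimension is therefore $d_n$ in this case too.

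\end{document}
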